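\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\osc}{\operatorname{osc}}

\title{The exact energy threshold for harmonic functions on lamplighter graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the non-decreasing functions $\Phi$ for which no locally finite lamplighter graph has a non-constant harmonic function $\phi$ with $\sum_{xy}\Phi(|\phi(x)-\phi(y)|)<\infty$. They include every power $t^p$, which settles a problem of Georgakopoulos, and they include $\exp(-t^{-\alpha})$ if and only if $\alpha<1$.
\end{abstract}

\section{Introduction}

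The lamplighter graph $G\wr H$ describes a walker on a graph $G$ who operates lamps placed at the vertices of $G$, the states of each lamp being the vertices of a graph $H$. Throughout this paper $G$ and $H$ are connected, locally finite, and have at least one edge each. (If one of them is a single vertex, then $G\wr H$ is just the other one.)

Since the work of Kaimanovich and Vershik \cite{KV}, lamplighter graphs have been a standard source of bounded harmonic functions. Georgakopoulos \cite{Geo} proved that if $H$ is finite, then every harmonic function of finite Dirichlet energy on $G\wr H$ is constant, and he asked whether $H$ can be allowed to be infinite \cite[Problem~3.1]{Geo}. Gournay \cite{GouLamp} showed that it can, even for gradients in $\ell^p$ with any $1\le p<\infty$, provided that $G$ is infinite and both $G$ and $H$ have at most two ends. Other partial answers assume that $G$ and $H$ are Cayley graphs with $H$ non-amenable \cite{MV}, or impose isoperimetric and Liouville-type conditions on $G$ \cite{GouSemi}.

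In the opposite direction, Amir, Gerasimova and Kozma \cite{AGK} recently constructed a non-constant bounded harmonic function whose gradient tends to zero at infinity on a Cayley graph of the lamplighter group over $\Z^5$. They also showed that there is no such function when $G=\Z$ and $H$ is a Cayley graph. So a condition that forces constancy on all lamplighter graphs must ask for more than decay of the gradient. We find out exactly how much more.

A \emph{gauge} is a non-decreasing function $\Phi:[0,\infty)\to[0,\infty)$ that vanishes precisely at $0$. The \emph{$\Phi$-energy} of a function $\phi$ on the vertices of a graph is the sum of $\Phi(|\phi(x)-\phi(y)|)$ over all edges $xy$.

\begin{theorem}\label{main}
Let $\Phi$ be a gauge and put $\psi(t):=\max\{0,-\log\Phi(t)\}$.
\begin{enumerate}[(i)]
\item All harmonic functions of finite $\Phi$-energy on all lamplighter graphs $G\wr H$ are constant if and only if
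\[
\liminf_{t\to0}\frac1{\log(1/t)}\int_t^1\psi(s)\,ds=0 .
\]
\item All harmonic functions of finite $\Phi$-energy on all lamplighter graphs $G\wr H$ with $G$ of bounded degree are constant if and only if
\[
\liminf_{t\to0}\,t\,\psi(t)=0 .
\]
\end{enumerate}
\end{theorem}

Taking $\Phi(t)=t^p$ answers the question of \cite{Geo} affirmatively for every $p>0$, with no assumption on ends or degrees. The theorem also applies to $\Phi(t)=\exp(-t^{-\alpha})$ for $0<\alpha<1$. For $\alpha=1$ constancy fails, already on a Cayley graph of the lamplighter group over the free group of rank two.

The `if' parts follow from a quantitative statement. Let $N(t)$ be the number of edges $xy$ with $|\phi(x)-\phi(y)|>t$, and let $\osc\phi:=\sup\phi-\inf\phi\in[0,\infty]$.

\begin{theorem}\label{quant}
Let $\phi$ be a harmonic function on $G\wr H$ such that $N(t)<\infty$ for every $t>0$. If $G$ is finite, then $\phi$ is constant. If $G$ is infinite, then
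\begin{equation}\label{general}
\osc\phi\le K\liminf_{t\to0}\frac1{\log(1/t)}\int_t^1\log(1+N(s))\,ds ,
\end{equation}
and if moreover all degrees in $G$ are at most $d$, then
\begin{equation}\label{bounded}
\osc\phi\le Kd^5\liminf_{t\to0}\,t\log(1+N(t)).
\end{equation}
Here $K$ is an absolute constant.
\end{theorem}

Thus if $G$ has bounded degree, a non-constant harmonic function varies by more than $t$ along at least $e^{c/t}$ edges, for some $c>0$ and all small $t$.

The proof in \cite{Geo} produces disjoint paths of linear length by switching distant lamps and later restoring them. We use the same device, but switch many lamps at random, which spreads the paths over exponentially many edges. Such random paths are transport patterns in the sense of Gournay \cite{GouCuts}, who also applies them to exit distributions of random walks. The main new point is how unbounded degrees are handled. Where the degrees of $G$ are small the random walk itself randomises the lamps, and where they are large we can randomise them in few steps. Lemma~\ref{key} balances the two effects.

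Both examples for the `only if' parts follow an idea of \cite{AGK}: the harmonic function is the expectation of a functional of the limit configuration that penalises, scale by scale, configurations unlikely to have been produced by the walk. Our task is to find functionals for which the gradient has the optimal size.

\section{Definitions}

Graphs are simple, $d(v)$ is the degree of $v$, and $\log$ is the natural logarithm. We write $\Z_2$ for the graph consisting of one edge.

Fix a state $s_0\in V(H)$. A \emph{configuration} is a map $C:V(G)\to V(H)$ that equals $s_0$ outside a finite set. As in \cite{Geo}, the vertices of $L:=G\wr H$ are the pairs $(C,w)$ of a configuration and a \emph{position} $w\in V(G)$. An edge of $L$ is either a \emph{move}, which replaces $w$ by a neighbour in $G$, or a \emph{switch}, which replaces $C(w)$ by a neighbour in $H$. The \emph{blow-up} of $U\subseteq V(G)$ is the set of vertices of $L$ with position in $U$. The \emph{route} of a walk in $L$ is the walk in $G$ formed by its moves. If $H=\Z_2$ we identify $C$ with the set of lit lamps.

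For every state $s$ we fix a neighbour $s^+$ of $s$ in $H$. To \emph{mark} a lamp is to change its state from $s$ to $s^+$. For a finite set $J\subseteq V(G)$, let $x^J$ be obtained from $x\in V(L)$ by marking the lamps in $J$ and keeping the position.

A function is \emph{harmonic} at a vertex if its value there is the average of its values at the neighbours, and harmonic if this holds at all vertices. It \emph{vanishes at infinity} on a set if, for every $\varepsilon>0$, its modulus exceeds $\varepsilon$ at only finitely many points of that set.

Let $\phi:V(L)\to\R$ satisfy $N(t)<\infty$ for all $t>0$. Then
\[
g(x):=\max\{|\phi(x)-\phi(y)|:xy\in E(L)\}
\]
vanishes at infinity. Since $L$ is locally finite, so does $x\mapsto\max\{|\phi(x)-\phi(y)|:\operatorname{dist}(x,y)\le r\}$ for every fixed $r$. For real $n\ge0$ put
\[
\beta(n):=\int_0^\infty\min\{1,2^{1-n}N(s)\}\,ds .
\]
This is a non-increasing function bounded by $\max g$. A random vertex $Z$ of $L$ is \emph{$n$-spread} if it takes each value with probability at most $2^{-n}$. As $g>s$ holds at no more than $2N(s)$ vertices,
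\begin{equation}\label{spread}
\Ex\, g(Z)\le\beta(n)\qquad\text{if $Z$ is $n$-spread.}
\end{equation}
This remains true, and will be used, when the underlying measure has total mass less than $1$. For an integer $N\ge1$ we have $\int_0^\infty\min\{1,2^{1-n}N\}\,dn=\log_2(2eN)\le4\log(1+N)$. Hence Fubini's theorem gives
\begin{equation}\label{fubini}
\int_0^R\beta(n)\,dn\le Rt+4\int_t^\infty\log(1+N(s))\,ds\qquad(R,t\ge0).
\end{equation}

\section{Proof of Theorem \ref{quant}}

Our first lemma measures the randomness that simple random walk on $L$ leaves in the lamps. If $H$ has unbounded degrees, the walk may make only finitely many moves, which is why measures of mass less than $1$ appear.

\begin{lemma}\label{entropy}
Start simple random walk on $L$ at $(C_0,w_0)$, let $\gamma=w_0\dots w_k$ be a walk in $G$, and put $p(\gamma):=\prod_{i<k}1/d(w_i)$. The probability that the route begins with $\gamma$, and that the configuration just after the $k$th move is $C$, equals $p(\gamma)\nu_\gamma(C)$ for a measure $\nu_\gamma$ of mass at most $1$. For $U\subseteq\{w_0,\dots,w_{k-1}\}$, the configurations with any prescribed restriction to $U$ have $\nu_\gamma$-measure at most $2^{-\sigma(U)/2}$, where $\sigma(U):=\sum_{v\in U}1/d(v)$.
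\end{lemma}

\begin{proof}
Suppose the lamplighter is at a vertex of degree $d$ whose lamp is in state $s$. Let $Q_d(s,s')$ be the probability that he makes a further move, and that this lamp is in state $s'$ when he first does so. This is the sum, over all walks $r_0\dots r_j$ from $s$ to $s'$ in $H$, of $d/\prod_{i=0}^j(d+d(r_i))$. So $Q_d$ is symmetric, and its column sums, like its row sums, are at most $1$. Conditioning on the first step gives
\[
(d+d(s))\,Q_d(s,s')\le d+\sum_{r:\,rs\in E(H)}Q_d(r,s')\le d+1-Q_d(s,s').
\]
Therefore all entries of $Q_d$ are at most $\frac{d+1}{d+2}\le2^{-1/(2d)}$, and so are all entries of its positive powers. The direction of a move is uniform and independent of the switches preceding it. Thus
\[
\nu_\gamma(C)=\prod_{v}Q_{d(v)}^{\,m_v}(C_0(v),C(v)),\qquad m_v:=|\{i<k:w_i=v\}|,
\]
and both assertions follow.
\end{proof}

The second lemma will tell us where to stop the walk.

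\begin{lemma}\label{blocks}
Let $R$ be a power of $2$ and let $d_1,\dots,d_{4R}\ge2$. Then there are $\lambda\in\{1,2,4,\dots,R\}$ and $0\le i\le4R-R/\lambda$ such that
\[
d_{i+1}\cdots d_{i+j}\ge2^{j\lambda}\qquad\text{for }1\le j\le R/\lambda,
\]
and either $\lambda=R$ or $\sum_{l\le i}1/d_l\ge R\,8^{-\lambda}$.
\end{lemma}

\begin{proof}
Divide the first $4R-2$ indices into consecutive blocks of length $2R/\lambda$, for $\lambda=R,R/2,\dots,1$ in this order. Call an index $i+1$ in the first half of a block \emph{good} if the displayed inequalities hold with the $\lambda$ of that block. The last block has a good index. Choose a good index in the first block that has one, and suppose that this block has $\lambda<R$.

The preceding block has parameter $2\lambda$ and no good index. So every index in its first half begins an interval, contained in that block, on which the geometric mean of the $d_l$ is less than $4^\lambda$. On such an interval the arithmetic mean of the $1/d_l$ exceeds $4^{-\lambda}$. Going from left to right, we can cover the first half by disjoint intervals of this kind. Hence $\sum_{l\le i}1/d_l\ge\frac R{2\lambda}4^{-\lambda}\ge R\,8^{-\lambda}$.
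\end{proof}

\begin{lemma}\label{key}
Let $G$ be infinite, and let $\phi$ be harmonic on $L$ with $N(t)<\infty$ for all $t>0$. For a power $R$ of $2$ put
\[
M(R):=\max_\lambda\frac1\lambda\int_{R/32^\lambda}^R\beta(n)\,dn ,
\]
where $\lambda$ ranges over those of $1,2,4,\dots,R$ for which $G$ has a vertex of degree at least $2^\lambda$. Then for any $x,y\in V(L)$ we have $|\phi(x)-\phi(y)|\le314\,M(R)$ for all large enough $R$.
\end{lemma}

\begin{proof}
The value $\lambda=1$ is always allowed, so $R\beta(R)\le2M(R)$. Fix $o\in V(G)$ and an $x$--$y$ path $P$ in $L$. Let $R\ge2$ be so large that $P$ has at most $R$ edges and all its positions are within distance $R$ of $o$. Let $B$ be the ball of radius $15R$ about $o$. Let $A$ consist of the vertices at distances $16R+1,\dots,17R$ from $o$ on some geodesic starting at $o$, and let $J$ be a uniformly random subset of $A$. For every fixed $z\in V(L)$ the vertex $z^J$ is $R$-spread. Applying \eqref{spread} along $P$ gives $\Ex|\phi(x^J)-\phi(y^J)|\le R\beta(R)\le2M(R)$. Put
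\[
D(z):=\phi(z)-\Ex\,\phi(z^J).
\]
By symmetry between $x$ and $y$, it suffices to show that $|D(x)|\le156\,M(R)$.

\medskip\noindent\emph{The stopping rule.}
Let $w_0$ be the position of $x$. Call a walk $\gamma=w_0\dots w_k$ in $G$ \emph{ripe} if there are $\lambda\in\{1,2,4,\dots,R\}$, a set $U\subseteq\{w_0,\dots,w_{k-1}\}$, and vertices $v_1,\dots,v_m\in B$ with $v_1=w_k$ and $m=R/\lambda$, such that
\begin{enumerate}[(a)]
\item the $v_j$ have distance at least $3$ from each other and from $U$, and consecutive ones have distance exactly $3$;
\item $d(v_1)\cdots d(v_j)\ge2^{j\lambda}$ for $1\le j\le m$;
\item $\lambda=R$ or $\sigma(U)\ge R\,8^{-\lambda}$.
\end{enumerate}
We claim that every walk from $w_0$ that ends at distance $15R$ from $o$ has a ripe initial segment. Put $z_0:=w_0$, and let $z_{l+1}$ be the vertex that follows the last visit of the walk to the ball of radius $2$ about $z_l$. Then $z_l$ is within distance $R+3l$ of $o$, so $z_1,\dots,z_{4R}$ are defined, lie in $B$, and precede the end of the walk. They occur in this order, their mutual distances are at least $3$, and consecutive ones have distance $3$. Each $z_l$ with $l\ge1$ has degree at least $2$, because the walk enters it from the ball about $z_{l-1}$ and leaves it to a vertex outside that ball. Apply Lemma~\ref{blocks} to the degrees $d(z_l)$, and take $U:=\{z_1,\dots,z_i\}$ and $v_j:=z_{i+j}$. This proves the claim.

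Run simple random walk $(X_t)$ on $L$ from $x$, and let $\tau$ be the first time at which its route is ripe. Up to time $\tau$ it stays in the blow-up of $B$. On this set $D$ is harmonic, since $A\cap B=\emptyset$. It also vanishes at infinity there, since $z$ and $z^J$ have bounded distance. So $D(X_{\min\{t,\tau\}})$ is a bounded martingale. Almost surely, a walk that visits some vertex infinitely often visits every vertex of $L$. Hence on the event $\tau=\infty$ we almost surely have $D(X_t)\to0$. By Lemma~\ref{entropy},
\[
D(x)=\Ex[D(X_\tau);\tau<\infty]=\sum_\gamma p(\gamma)\sum_C\nu_\gamma(C)\,D(C,w_\gamma).
\]
Here $\gamma$ ranges over the ripe walks with no ripe proper initial segment, and $w_\gamma$ is the last vertex of $\gamma$. As $\sum_\gamma p(\gamma)\le1$, it is enough to bound each inner sum.

\medskip\noindent\emph{The random path.}
Fix $\gamma$, together with $\lambda$, $U$ and $v_1,\dots,v_m$. Choose independently $C$ according to $\nu_\gamma$, the set $J$, and a uniformly random neighbour $u_j$ of each $v_j$. We walk from $(C,v_1)$ to $(C,v_1)^J$ in three phases.
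\begin{enumerate}[1.]
\item For $j=1,\dots,m$ perform the following \emph{round}: move from $v_j$ to $u_j$, mark its lamp, move back, and if $j<m$ go on to $v_{j+1}$. A round takes at most $6$ steps.
\item Go from $v_m$ to $A$, traverse $A$ marking the lamps in $J$, and return to $v_m$. Idle for one step at each vertex of $A\setminus J$, so that the timing is not random. This takes at most $66R$ steps.
\item Undo the first phase, in reverse order. This takes at most $6R$ steps.
\end{enumerate}
The neighbourhoods of the $v_j$ are disjoint from each other, from $U$ and from $A$. So, given $C$, the vertex reached by any specified step of round $j$ determines $u_1,\dots,u_j$. By (b) it is $j\lambda$-spread. It is also $r$-spread for $r:=R\,16^{-\lambda}$. Indeed, if $\lambda=R$ then $r\le j\lambda$; otherwise use (c) and Lemma~\ref{entropy}, noting that the lamps in $U$ have not been touched. Likewise, given $C$, each vertex reached in the second phase determines $u_1,\dots,u_m$, and each vertex reached in the third phase determines $J$. All these vertices are therefore $R$-spread. By \eqref{spread},
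\[
\sum_C\nu_\gamma(C)\,|D(C,v_1)|\le6\sum_{j=1}^m\beta(\max\{r,j\lambda\})+72R\beta(R).
\]
Since $\beta$ is non-increasing and $d(v_1)\ge2^\lambda$,
\[
\sum_{j=1}^m\beta(\max\{r,j\lambda\})\le\frac1\lambda\Big(r\beta(r)+\int_r^R\beta\Big)\le\frac2\lambda\int_{r/2}^R\beta\le2M(R).
\]
Thus $|D(x)|\le12M(R)+144M(R)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quant}]
Suppose first that $G$ is infinite. For $k\in\Z$ put $I(k):=\int_0^{2^k}\beta$, and let $\varepsilon>\liminf_{k\to\infty}I(k)/k$. Then $I(k)-\varepsilon k$ is positive for $k<0$ and unbounded below for $k\ge0$. So there are arbitrarily large $k$ such that $I(k)-\varepsilon k\le I(j)-\varepsilon j$ for all integers $j\le k$. For these $k$ we have $I(k)-I(k-5\lambda)\le5\lambda\varepsilon$ for all $\lambda$, so $M(2^k)\le5\varepsilon$. Lemma~\ref{key} now gives
\[
\osc\phi\le1570\liminf_{k\to\infty}I(k)/k .
\]
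By \eqref{fubini}, $I(k)\le1+4\int_t^\infty\log(1+N(s))\,ds$ whenever $2^{-k-1}<t\le2^{-k}$. As $N(s)=0$ for large $s$, this proves \eqref{general}.

If all degrees in $G$ are at most $d$, then $M(R)\le R\beta(R/d^5)$. Choosing $R\in[d^5n,2d^5n)$ in Lemma~\ref{key}, we get $\osc\phi\le628\,d^5\liminf_{n\to\infty}n\beta(n)$. For $n:=\log_2(1+N(t))+t^{-1/2}$ the definition of $\beta$ gives
\[
\beta(n)\le t+2^{1-t^{-1/2}}\max g .
\]
Along any sequence $t\to0$ on which $t\log(1+N(t))$ is bounded we have $n=O(1/t)$, and so $n\beta(n)\le t\log_2(1+N(t))+o(1)$. This proves \eqref{bounded}.

Now let $G$ be finite. We may assume that $H$ is infinite, as otherwise $L$ is finite. As in the treatment of $G=\Z$ in \cite{AGK}, we first show that $\phi$ is harmonic in each lamp separately. Let $\Delta_G$ be the Laplacian $f\mapsto\sum_{w'\sim w}(f(w')-f(w))$ of $G$, acting on the position. Let $\Delta_v$ be the Laplacian of $H$, acting on the state of the lamp at $v$. Harmonicity means that
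\begin{equation}\label{laplace}
\Delta_G\phi(C,w)+\Delta_w\phi(C,w)=0\qquad\text{for all }(C,w).
\end{equation}
Fix $v$. The operators above commute and $\Delta_v$ does not affect the position, so $u:=\Delta_v\phi$ is harmonic. By \eqref{laplace}, $u$ vanishes at infinity on the blow-up of $v$; let $m$ be the maximum of $|u|$ there. For each state $s$, the function $u$ also vanishes at infinity on $\Sigma_s:=\{(C,w):C(v)=s\}$, where it is a sum of $d(s)$ differences of values of $\phi$ at bounded distance.

Suppose that $|u|>m$ somewhere on $\Sigma_s$. Then $|u|$ attains its maximum over $\Sigma_s$ at some $(C,w)$. A vertex of $\Sigma_s$ with position other than $v$ has all its neighbours in $\Sigma_s$. So the maximum propagates along a $w$--$v$ path in $G$ to $(C,v)$, a contradiction. Hence $|u|$ attains its maximum over $L$. It follows that $u$ is constant, and so $u=0$.

Now \eqref{laplace} gives $\Delta_G\phi=0$, so $\phi$ does not depend on the position. Consider the change in $\phi$ caused by switching the lamp at $v$ along a fixed edge of $H$. As a function of the state of one other lamp, this change is harmonic on $H$ and vanishes at infinity. It is therefore zero, and $\phi$ is constant.
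\end{proof}

\section{Proof of Theorem \ref{main}}

We need two examples. In both, $H=\Z_2$, the graph $G$ is transient, and $C_\infty$ denotes the limit of the configurations of simple random walk on $L$. If $F$ is a bounded measurable function of the trajectory that is unchanged when the first step is deleted, then $x\mapsto\Ex_xF$ is harmonic. The letter $K$ denotes constants that may change from line to line.

Let $T$ be the $4$-regular tree with a root $o$. For a vertex $x=(C,w)$ of $T\wr\Z_2$, let $T_x$ be the smallest subtree containing $C\cup\{o,w\}$, and let $|T_x|$ be its number of vertices.

\begin{lemma}\label{tree}
There is a non-constant bounded harmonic function $\phi$ on $T\wr\Z_2$ such that $|\phi(x)-\phi(y)|\le K/|T_x|$ for every edge $xy$.
\end{lemma}

\begin{proof}
Let $T'$ be a subtree containing $o$. A vertex of $T'$ is \emph{open} in $T'$ if it has a child outside $T'$. For $v\in T'$, let $s(T',v)$ be the number of vertices of $T'$ that are not proper descendants of $v$. Let $z(T',v)$ be $1$ plus the number of proper ancestors of $v$ that are open in $T'$.

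The lamplighter almost surely converges to the end of a ray $\xi_0\xi_1\dots$ with $\xi_0=o$. Let $T_\infty$ be the smallest subtree containing this ray and $C_\infty$. Put $s_k:=s(T_\infty,\xi_k)$, $z_k:=z(T_\infty,\xi_k)$, and
\[
F:=\min\Big\{\frac15,\ \inf_{k\ge0}\frac{z_k}{s_k}\Big\},\qquad\phi(x):=\Ex_xF .
\]
For $x=(C,w)$ write $S:=|T_x|$, $Z:=z(T_x,w)$ and $q:=\min\{1/5,Z/S\}$. Let $f(x)$ be the minimum of $q$ and the ratios $z(T_x,v)/s(T_x,v)$ for $v$ on the $o$--$w$ path. We will show that
\begin{equation}\label{close}
\Ex_x|F-f(x)|\le K/S .
\end{equation}
This implies the lemma. Indeed, the first step leads to a given neighbour $y$ of $x$ with probability $1/5$, so $\Ex_y|F-f(x)|\le5K/S$, and the gradient bound follows. Moreover $f(\emptyset,w)=1/5$ and $f(\{w\},o)\le1/S$, so $\phi(\emptyset,w)\to1/5$ and $\phi(\{w\},o)\to0$ as $w\to\infty$.

To prove \eqref{close}, start the walk at $x$. Let $V$ be the number of times at which the lamplighter is at an open vertex of $T_x$. At each such time he leaves $T_x$ forever in the next step with probability at least $\frac15\cdot\frac23$, so $\Ex V\le15/2$. Let $\xi_a$ be the vertex nearest to $o$ that he visits. It lies on the $o$--$w$ path, and its distance $h$ from $w$ satisfies $\Ex h\le\sum_{j\ge1}3^{-j}$. Let $\xi_b$ be the first vertex of the ray outside $T_x$.

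The lamplighter makes at most $V$ excursions outside $T_x$. The last one starts at $\xi_b$ and is infinite. During an excursion the steps are independent, and are outward moves, inward moves or switches with probabilities $\frac35,\frac15,\frac15$. Give these the \emph{scores} $1,-\frac32,0$; the mean score is $\frac3{10}>\frac15$. The \emph{cost} of a finite excursion is its number of steps, including the step back to $T_x$. The cost of the infinite one is the supremum over $t\ge0$ of $t/5$ minus the total score of its first $t$ steps. By Hoeffding's inequality, the expected cost of an excursion, given the past, is a finite absolute constant. So the total cost $Y_0$ of all excursions has bounded expectation, and therefore so has
\[
Y:=1+h+3V+2Y_0 .
\]

We first observe that $|T_x\setminus T_\infty|\le2V$. Let $v\in T_x\setminus T_\infty$. A leaf of $T_x$ at or below $v$ is either $w$ or a lamp that gets switched off. So the lamplighter visits this leaf, and then passes through $v$ on his way to infinity. Hence at most $V$ vertices of $T_x\setminus T_\infty$ are open in $T_x$. The others have three children in $T_x\setminus T_\infty$, so there are no more of them than there are leaves in this set, and leaves are open.

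The trees $T_x$ and $T_\infty$ differ only in proper descendants of $\xi_a$. Thus
\begin{equation}\label{early}
z_k=z(T_x,\xi_k),\quad s_k=s(T_x,\xi_k)\qquad(k\le a).
\end{equation}
In particular $Z-h\le z_a\le Z$. The vertices $\xi_a,\dots,\xi_{b-1}$ are all visited. If one of them is open in $T_\infty$, then it is open in $T_x$ or has a child in $T_x\setminus T_\infty$; so $z_b\le z_a+3V$. Every vertex outside $T_x$ that is counted by $s_b$, apart from $\xi_b$, is visited in a finite excursion. Consequently
\begin{equation}\label{middle}
|z_k-Z|\le Y\quad(a\le k\le b),\qquad|s_b-S|\le Y .
\end{equation}

Let $k>b$. Suppose that the infinite excursion enters the subtree of $\xi_k$ for the last time with its $t$th step, and that $j$ of these $t$ steps are outward and $i$ are inward. Then $k-b=j-i$ and $s_k-s_b\le t+Y_0$. A vertex among $\xi_b,\dots,\xi_{k-1}$ that is not open in $T_\infty$ has two children in $T_\infty$ off the ray. Each of these was visited in a finite excursion or was left by one of the $i$ inward steps. Hence
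\begin{equation}\label{late}
z_k-z_b\ge j-i-\frac{i+Y_0}2\ge\frac t5-\frac32Y_0\ge\frac{s_k-s_b}5-Y .
\end{equation}

For any $k>a$, put $\delta:=\max\{0,s_k-s_b\}$. By \eqref{middle} and \eqref{late},
\[
\frac{z_k}{s_k}\ge\frac{q(S+\delta)-2Y}{S+\delta+Y}\ge q-\frac{3Y}S .
\]
Conversely, $\min\{1/5,z_b/s_b\}\le q+4Y/S$. This is clear if $q=1/5$ or $Y>S/2$; otherwise $z_b\le qS+Y\le qs_b+2Y$ and $s_b\ge S/2$. So $F$ is within $4Y/S$ of $F_0:=\min\{q,\min_{k\le a}z_k/s_k\}$. For $v$ between $\xi_a$ and $w$ we have $z(T_x,v)/s(T_x,v)\ge(Z-h)/S$. Together with \eqref{early}, this shows that $f(x)$ is within $Y/S$ of $F_0$. Thus $|F-f(x)|\le5Y/S$, which proves \eqref{close}.
\end{proof}

In the second example the degrees grow so fast that only finitely many switches ever occur. One graph works for all gauges.

\begin{lemma}\label{wide}
There is a connected locally finite graph $G$ with the following property. For every gauge $\Phi$ that violates the condition in Theorem~\ref{main}(i), the graph $G\wr\Z_2$ has a non-constant bounded harmonic function of finite $\Phi$-energy.
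\end{lemma}

\begin{proof}
\emph{The graph.} Put $n_k:=10^{2^k}$ for $k\ge0$. Let $\Gamma$ be the rooted tree in which the root has \emph{level} $n_0$, and a vertex of level $n$ has $n$ children if $n$ is one of the $n_k$ and one child otherwise; these children have level $n+1$. The number $m_n$ of vertices of level $n$ is non-decreasing and at most $n^2$. To obtain $G$, replace each vertex of level $n$ by $n^4$ copies, and join two copies whenever the original vertices are adjacent. Write $\ell(v)$ for the level of $v\in V(G)$. At most $n^6$ vertices of $G$ have level $n$, and a vertex $(C,w)$ of $L$ has degree at most $\ell(w)^6$.

The route of the random walk projects to the walk on $\Gamma$ with conductance $c_n:=n^4(n+1)^4$ on each edge between levels $n$ and $n+1$. Its level is a birth-and-death chain, whose resistance from $n$ to infinity is
\[
\rho(n)=\sum_{i\ge n}\frac1{m_{i+1}c_i}\le\frac1{m_nn^7}.
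\]
(See \cite[Chapter~2]{LP} for the basic facts on networks used here.) So the projected walk converges to an end $\xi$ of $\Gamma$. A \emph{$k$-branch} is the set of all copies of a vertex of level $n_k+1$ and of its descendants. Let $B_k=B_k(\xi)$ be the $k$-branch in which the lamplighter eventually stays. We need four estimates for a walk whose initial position $w$ has level $n$.

\begin{enumerate}[(A)]
\item \emph{The probability that a switch ever occurs is at most $2/n$. If $\Sigma$ is the sum of the logarithms of the levels of all switches, then $\Ex e^\Sigma\le2$.}

Let $d_j$ be the degree in $G$ at level $j$. The route visits level $j$ on average $m_jj^4d_j\,\rho(\max\{n,j\})$ times, and each visit brings $1/d_j$ switches on average. So the expected sum of the levels of all switches is at most $\sum_jj^5\max\{n,j\}^{-7}\le2/n$. This gives the first claim. For the second, bound $e^\Sigma$ by the product of $1+\text{level}$ over all switches and expand. By the strong Markov property, the terms with $r$ factors have total expectation at most $(2/n_0)^r$.

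\item \emph{A given $i$-branch not containing $w$ equals $B_i$ with probability at most $2/n_i$.}

Indeed, it has at least $n_i-1$ images under automorphisms of $G$ that fix $w$ and permute sibling branches.

\item \emph{If $k\ge1$ and $n>n_k$, then $w\notin B_{k-1}$ with probability at most $1/n$.}

The walk would have to reach level $n_{k-1}$, which has probability $\rho(n)/\rho(n_{k-1})\le c_{n_{k-1}}/n^7\le16/n^3$.

\item \emph{A harmonic function on the network $\Gamma$ with values in $[0,1]$ varies by at most $512/n$ along an edge between levels $n$ and $n+1$.}

This edge lies on an unbranched path from some level $n_k$ to level $n_{k+1}$. The current is constant along this path, and at least $n/2$ of its edges have conductance at most $c_{2n}\le256c_n$.
\end{enumerate}

\noindent\emph{The function.} From now on constants may depend on $\Phi$. By assumption there is $c>0$ with $\int_t^1\psi\ge c\log(1/t)-K$ for all $t\in(0,1]$. For $s>0$ put
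\[
a(s):=\sup\{t\in(0,1]:\psi(t)\ge14s\}.
\]
Since $\psi$ is non-increasing, finite and unbounded on $(0,1]$, the function $a$ is positive and non-increasing, and tends to $0$. Also
\begin{equation}\label{gauge}
\Phi(a(s)/2)\le e^{-14s},
\end{equation}
and
\[
\int_0^sa=\int_0^1\min\Big\{s,\frac{\psi(t)}{14}\Big\}dt\ge\frac1{14}\int_{a(s)}^1\psi\ge\frac c{14}\log\frac1{a(s)}-K .
\]
Let $b:=\min\{1/4,\kappa a\}$ with $\kappa:=\max\{1,448/c\}$, and let $\Omega(s):=\int_0^sb$. As $b(s)=\kappa a(s)$ for large $s$, we have $\Omega(s)\ge32\log(1/a(s))-K$. So $\Omega$ is increasing, concave and unbounded. Since $b\ge a/4$,
\begin{equation}\label{omega}
e^{-\Omega(s)/32}\le Kb(s)\qquad\text{and}\qquad s\le Ke^{\Omega(s)/32};
\end{equation}
the second inequality follows by integrating $1\le Kb\,e^{\Omega/32}$.

For a finite set $C\subseteq V(G)$ put $\mu(C):=\sum_{v\in C}\log\ell(v)$, and define
\[
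F(C,\xi):=\max\Big\{0,\ 1-\sup_{i\ge0}\frac{\Omega\big(2\log n_i+\mu(C\setminus B_i)\big)}{\log n_i}\Big\}.
\]
By (A), $C_\infty$ is almost surely finite. Let $\phi(x):=\Ex_xF(C_\infty,\xi)$. This function is harmonic and takes values in $[0,1]$. Since $b\le1/4$ we have $F(\emptyset,\xi)\ge1/2$, so $\phi(\emptyset,w)\ge1/4$ by (A).

\medskip\noindent\emph{The gradient.} Write an edge of $L$ as $xy$, where $x=(C,w)$ and either $y=(C,w')$ with $\ell(w')=\ell(w)+1$, or $y=(C\cup\{w\},w)$ with $w\notin C$. Put $n:=\ell(w)$ and $S=S(x):=\mu(C)+\log n$. We claim that
\begin{equation}\label{gradient}
|\phi(x)-\phi(y)|\le Kb(S).
\end{equation}

Suppose first that $\Omega(S)\le8\log n$. Then \eqref{omega} gives
\[
1/n\le S/\sqrt n\le Ke^{\Omega(S)/32}e^{-\Omega(S)/16}\le Kb(S).
\]
By (A), replacing $C_\infty$ by the initial configuration in the definitions of $\phi(x)$ and $\phi(y)$ changes each by at most $2/n$. If $xy$ is a move, \eqref{gradient} now follows from (D), applied to the expectation of $F(C,\xi)$ as a function of the initial position.

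If $xy$ is a switch, let $k\ge0$ be least with $n\le n_{k+1}$, so that $n_k\ge\sqrt n$. Consider the event that every $B_i$ not containing $w$ has $i\ge k$ and is disjoint from $C$. By (B) and (C) it fails with probability at most $1/n+\sum_{i\ge k}2|C|/n_i\le5S/\sqrt n$. Adding $w$ to $C$ affects only those terms of the supremum for which $w\notin B_i$. On our event, the argument of $\Omega$ in such a term is $2\log n_i+\mu(C)\ge S$, and it increases by $\log n$. So the term increases by at most $b(S)\log n/\log n_i\le2b(S)$. This proves \eqref{gradient} in the first case.

Suppose now that $\Omega(S)>8\log n$. As $S\ge4\Omega(S)$, we have $\mu(C)\ge3S/4$. Let $i$ be largest with $\log n_i\le\Omega(S)/2$. Then $\log n_i>\Omega(S)/4>2\log n$, so no $i$-branch contains the position of $x$ or of $y$. Start the walk at either of these vertices. If $F(C_\infty,\xi)>0$, then
\[
\Omega(\mu(C_\infty\setminus B_i))<\log n_i\le\Omega(S)/2\le\Omega(S/2),
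\]
so $\mu(C_\infty\setminus B_i)<S/2$. But $\mu(C)\le\mu(C_\infty\setminus B_i)+\mu(C\cap B_i)+\Sigma$. Hence $\mu(C\cap B_i)\ge S/8$ or $\Sigma\ge S/8$. At most eight $i$-branches can satisfy the first inequality, so (A), (B) and \eqref{omega} give
\[
0\le\phi(x),\phi(y)\le16/n_i+2e^{-S/8}\le18e^{-\Omega(S)/4}\le Kb(S).
\]
This completes the proof of \eqref{gradient}. It also shows that $\phi(C,w)\to0$ as $\mu(C)\to\infty$ with $w$ fixed, so $\phi$ is not constant.

For small $\varepsilon>0$, the function $\varepsilon\phi$ varies by at most $a(S(x))/2$ along each edge $xy$ written as above. By \eqref{gauge}, its $\Phi$-energy is at most
\[
\sum_{(C,w)}\ell(w)^6e^{-14S(C,w)}=\sum_w\ell(w)^{-8}\prod_v\big(1+\ell(v)^{-14}\big).
\]
This is finite, because level $n$ contains at most $n^6$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\phi$ has finite $\Phi$-energy $W$, then $N(t)\le W/\Phi(t)$, and so $\log(1+N(t))\le\log(1+W)+\psi(t)$. Both `if' parts therefore follow from Theorem~\ref{quant}. The `only if' part of (i) is Lemma~\ref{wide}.

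Suppose that the condition in (ii) fails. Then $\Phi(t)\le e^{-c/t}$ for some $c>0$ and all small $t$. Let $\phi$ and $K$ be as in Lemma~\ref{tree}. A subtree of $T$ with $n$ vertices, one of which is $o$, is traced by a walk of length $2(n-1)$ from $o$. So at most $16^n\cdot2^n\cdot n\le64^n$ vertices $x$ have $|T_x|=n$. For small $\varepsilon>0$, the $\Phi$-energy of $\varepsilon\phi$ is thus at most $\sum_n5\cdot64^ne^{-cn/(\varepsilon K)}<\infty$.
\end{proof}

The two conditions of Theorem~\ref{main} are not equivalent. Let $t_k:=2^{-2^k}$, and let $\psi$ equal $\log(1/t_{k+1})/t_k$ on $(t_{k+1},t_k]$. Then $\liminf t\psi(t)=0$, whereas $\int_t^1\psi\ge\frac14\log(1/t)$ for $t\le t_1$. In particular, the bound $N(t)\ge e^{c/t}$ can fail for arbitrarily small $t$, whatever $c>0$ is, when $G$ has unbounded degrees.

\section{Other notions of harmonicity}

Gournay's theorem \cite{GouLamp} also covers $q$-harmonic functions and reduced $\ell^p$-cohomology. Random marking removes the assumption on ends from these statements too.

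\begin{proposition}\label{limit}
Let $G$ be infinite, and let $\phi:V(G\wr H)\to\R$ be any function with $\int_0^1\log(1+N(s))\,ds<\infty$. Then $\phi-c$ vanishes at infinity for some $c\in\R$.
\end{proposition}

\begin{proof}
By \eqref{fubini}, $\beta$ is integrable, and hence $n\beta(n)\to0$. For each $x\in V(L)$ choose a ray $v_1v_2\dots$ in $G$ starting at the position of $x$. In round $j$, let the lamplighter toss a fair coin to decide whether to mark the lamp at $v_j$ or to idle, and then let him move to $v_{j+1}$. Let $Z_n(x)$ be the vertex reached from $x$ after $n$ rounds. The two vertices reached in round $j$ are $j$-spread, so
\[
\Ex|\phi(x)-\phi(Z_n(x))|\le\eta(x):=2\sum_{j\ge1}\min\Big\{\beta(j),\max_{\operatorname{dist}(x,z)\le2j}g(z)\Big\}.
\]
By dominated convergence, $\eta$ vanishes at infinity.

Fix $x,y\in V(L)$ and $o\in V(G)$, and let $n$ be large. Let $J$ be an independent, uniformly random subset of the vertices at distances $2n+1,\dots,3n$ from $o$ on a geodesic starting at $o$. Walk from $Z_n(x)$ to $Z_n(y)$ in three phases, idling as before to keep the timing fixed. First mark $J$. Next undo the rounds of $x$, follow the moves and switches of a fixed $x$--$y$ path, and perform the rounds of $y$. Finally unmark $J$ and go to the position of $Z_n(y)$.

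This takes $O(n)$ steps. In the three phases the current vertex determines the coins of $x$, the set $J$, and the coins of $y$, respectively, so it is always $n$-spread. Hence $\Ex|\phi(Z_n(x))-\phi(Z_n(y))|=O(n\beta(n))\to0$. Thus $|\phi(x)-\phi(y)|\le\eta(x)+\eta(y)$, and the assertion follows.
\end{proof}

The hypothesis holds whenever the gradient of $\phi$ is in $\ell^p$ for some $p<\infty$. By the maximum principle, such a $\phi$ is constant if it is $q$-harmonic for some $1<q<\infty$, or harmonic with respect to any positive conductances. Moreover, for $1\le p<\infty$, the gradients of the finitely supported functions $\operatorname{sign}(\phi-c)\max\{0,|\phi-c|-\varepsilon\}$ converge in $\ell^p$ to that of $\phi$ as $\varepsilon\to0$, by dominated convergence. So the reduced $\ell^p$-cohomology of $G\wr H$ vanishes in degree one whenever $G$ is infinite.

Theorem~\ref{main} concerns whole classes of lamplighter graphs. For an individual graph the threshold may be different, as the case $G=\Z$ shows \cite{AGK}.

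\begin{problem}
For which Cayley graphs $G$ does $G\wr\Z_2$ have a non-constant harmonic function with $\log N(t)=O(1/t)$ as $t\to0$?
\end{problem}

\begin{thebibliography}{9}

\bibitem{AGK}
G.~Amir, M.~Gerasimova and G.~Kozma.
\newblock Harmonic functions with gradient going to zero.
\newblock arXiv:2612.29557, 2026.

\bibitem{Geo}
A.~Georgakopoulos.
\newblock Lamplighter graphs do not admit harmonic functions of finite energy.
\newblock {\em Proc.\ Amer.\ Math.\ Soc.}, 138(9):3057--3061, 2010.

\bibitem{GouSemi}
A.~Gournay.
\newblock Absence of non-constant harmonic functions with $\ell^p$-gradient in some semi-direct products.
\newblock arXiv:1402.3126, 2014.

\bibitem{GouLamp}
A.~Gournay.
\newblock Harmonic functions with finite $p$-energy on lamplighter graphs are constant.
\newblock arXiv:1502.02269, 2015.

\bibitem{GouCuts}
A.~Gournay.
\newblock Cuts, flows and gradient conditions on harmonic functions.
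\newblock arXiv:2206.13275, 2022.

\bibitem{KV}
V.~A.~Kaimanovich and A.~M.~Vershik.
\newblock Random walks on discrete groups: boundary and entropy.
\newblock {\em Ann.\ Probab.}, 11(3):457--490, 1983.

\bibitem{LP}
R.~Lyons and Y.~Peres.
\newblock {\em Probability on Trees and Networks}.
\newblock Cambridge University Press, 2016.

\bibitem{MV}
F.~Martin and A.~Valette.
\newblock On the first $L^p$-cohomology of discrete groups.
\newblock {\em Groups Geom.\ Dyn.}, 1:81--100, 2007.

\end{thebibliography}
\end{document}
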